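\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Periodized effective diffusion matrices]{Periodic approximation of the effective diffusion matrix: A proof by local iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a random walk on $\bbZ^d$ move among i.i.d.\ uniformly elliptic conductances. We give a short proof of the theorem of Caputo and Ioffe: the effective diffusion matrices of the periodized environments concentrate, and their means converge to the infinite volume matrix. Both claims, with an algebraic rate of convergence, come from one contraction estimate in $L^2$. No elliptic regularity is used.
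\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 1$ and $c\geq 1$. An environment $\xi$ assigns a rate $\xi_i(x)\in[1/c,c]$ to each bond $(x,x+e_i)$ of $\bbZ^d$. Let $\Om$ be the set of environments, and let $\mu$ be a probability measure on $\Om$ under which the rates are independent and identically distributed. We write $X(t)$ for the continuous time walk which crosses each bond, in either direction, at the rate of that bond, and $\bbE^\xi_0$ for the expectation when $X(0)=0$. The effective diffusion matrix is the symmetric matrix $D$ with
\[
(Dv,v)=\lim_{t\to\infty}\frac1t\,\bbE_\mu\bbE_0^\xi\,(X(t),v)^2,\qquad v\in\bbR^d .
\]
Set $\Lambda_N=\{-N,\dots,N-1\}^d$, and let $\pi_N\xi$ be the $2N\bbZ^d$-periodic environment with $(\pi_N\xi)_i(x)=\xi_i(x)$ for $x\in\Lambda_N$. Its effective diffusion matrix $D_N(\xi)$ is given by
\[
(D_N(\xi)v,v)=\lim_{t\to\infty}\frac1t\,\bbE_0^{\pi_N\xi}\,(X(t),v)^2 .
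\]
Our purpose is to give an elementary proof of the following result.

\begin{Th}[Caputo and Ioffe \cite{CI}]\label{main}
There is $\nu=\nu(c,d)>0$ such that, for all $i,j$ and all large $N$,
\begin{equation}\label{conc}
\mu\left(\big|D_N^{ij}-\bbE_\mu D_N^{ij}\big|>N^{-\nu}\right)<{\rm e}^{-N^\nu}.
\end{equation}
In addition,
\begin{equation}\label{mean}
\lim_{N\to\infty}\bbE_\mu D_N=D .
\end{equation}
\end{Th}

It turns out to be easier to compare $D_N$ directly with $D$. We shall read off both \eqref{conc} and \eqref{mean} from one stronger bound.

\begin{Th}\label{rate}
There is $\alpha=\alpha(c,d)\in(0,1)$ such that, for all $s\in(0,d)$, all $i,j$ and all $N\geq N_0(c,d,s)$,
\[
\mu\left(\big|D_N^{ij}-D^{ij}\big|>N^{-\alpha(d-s)}\right)\leq{\rm e}^{-N^s}.
\]
\end{Th}

Two classical facts are used without proof: the variational formula \eqref{var}, which is also the starting point of \cite{CI}, and the bounded differences inequality \eqref{mcd}. The idea is as follows. In any stationary medium, $D^{ij}/2$ is the scalar product of the minimizer in the variational formula with an explicit local field. We replace this field by smaller and smaller local fields, changing the scalar product only by constants which are the same for the infinite and for the periodized medium. Each step reduces the $L^2(\mu)$ norm by a fixed factor and multiplies the range of the field by a fixed factor. The only estimate needed for the minimizer is the trivial energy bound.

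\smallskip

Earlier proofs treat \eqref{conc} and \eqref{mean} separately. In \cite{CI}, \eqref{conc} is derived from a discrete Calder\'on--Zygmund inequality, Meyers' $L^p$ estimate and Talagrand's concentration inequality, and \eqref{mean} from weak compactness and the uniqueness of the corrector. Owhadi \cite{Ow} proved that $D_N\to D$ almost surely in any ergodic medium, without a rate, by approximating the Weyl decomposition by periodic ones. Boivin \cite{Bo} improved the tail estimates by combining Kesten's martingale method with H\"older regularity of harmonic functions.

Rates of convergence are also known. Bourgeat and Piatnitski \cite{BP} obtained an algebraic rate in the continuum from estimates of Yurinskii. For the present model and $d\geq2$, Gloria, Neukamm and Otto \cite{GNO} proved the optimal bound $\bbE_\mu|D_N-D|^2\leq CN^{-d}$, using a spectral gap inequality and Green function estimates. Bounds of the form given in Theorem~\ref{rate} originate in the work of Armstrong and Smart \cite{AS} on subadditive energies and their duals; see \cite{AK,AKL} for the current state of that method. Our exponent $\alpha$ is small, and the contribution of this note is the proof rather than the rate.

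Several ingredients are borrowed. The iteration is a local version of the Neumann series around a constant reference medium, familiar from the theory of composites \cite{GP,MS}. The use of Chebyshev type polynomials of degree $L$ to resolve the length scale $L$ goes back to Carne \cite{Ca} and underlies Bauerschmidt's finite range decomposition \cite{Ba}. Iterative solvers are used to localize correctors in \cite{KPY}, test fields are carried from the infinite medium to the torus in \cite{Ow}, and a fixed gain per geometric scale is the source of the rate in \cite{AS}. We have not found their combination in Proposition~\ref{iter} in the literature.

\smallskip

Section~\ref{stationary} recalls the variational formula and derives an identity which holds in every stationary medium. Section~\ref{local} contains the contraction estimate and the iteration. The two theorems are proved in Section~\ref{concentration}.

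\section{Diffusivity in a stationary medium}\label{stationary}

\subsection{The variational problem}
The shifts act on $\Om$ by $(\tau_y\xi)_i(x)=\xi_i(x+y)$. For a function $f$ on $\Om$ put
\[
\nabla_if=f\circ\tau_{e_i}-f,\qquad \nabla_i^*f=f\circ\tau_{-e_i}-f .
\]
A \emph{field} is a measurable map $g:\Om\to\bbR^d$, and vectors $v\in\bbR^d$ are regarded as constant fields. We write $\nabla f=(\nabla_1f,\dots,\nabla_df)$ and $\nabla^*g=\sum_i\nabla_i^*g_i$, and we denote by $\xi g$ the field with components $\xi_i(0)g_i(\xi)$. Define
\[
A=\sum_{i=1}^d\nabla_i^*\nabla_i,\qquad B=\nabla\nabla^* .
\]
The operator $B$ acts on fields, and $A$ acts on functions and, componentwise, on fields. None of these definitions involves a measure.

Let $m$ be a \emph{stationary medium}, by which we mean a shift invariant ergodic probability measure on $\Om$. Let $\cH_m$ be the space of square integrable fields, with scalar product $\langle g,h\rangle_m=\bbE_m(g,h)$ and norm $\|\cdot\|_m$. The shifts are unitary, so $\nabla_i^*$ is the adjoint of $\nabla_i$ and $\|\nabla_i\|\leq2$. Hence $A$ and $B$ are self-adjoint on $\cH_m$, with spectra in $[0,4d]$.

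The classical variational formula \cite{KV,DFGW} states that the annealed diffusion matrix $D(m)$ exists and satisfies
\begin{equation}\label{var}
(D(m)v,v)=\lim_{t\to\infty}\frac1t\,\bbE_m\bbE_0^\xi\,(X(t),v)^2
=2\inf_{f\in L^2(m)}\big\langle v+\nabla f,\,\xi(v+\nabla f)\big\rangle_m .
\end{equation}
It covers both matrices of the introduction:
\begin{equation}\label{emp}
D=D(\mu),\qquad D_N(\xi)=D(\mu_N^\xi),\quad\text{where}\quad
\mu_N^\xi=\frac1{(2N)^d}\sum_{x\in\Lambda_N}\delta_{\tau_x\pi_N\xi}.
\end{equation}
Indeed, $\mu_N^\xi$ is uniform on one finite orbit, so it is a stationary medium. Averaging over it only randomizes the starting point of the walk. This does not affect the limit, because the walk modulo $2N\bbZ^d$ is a finite irreducible chain. For $m=\mu_N^\xi$, \eqref{var} is the usual cell formula on the torus.

Let $\cG_m$ be the closure of $\{\nabla f: f\in L^2(m)\}$ in $\cH_m$. Let $\eta_v=\eta_v^m$ be the projection of $v$ onto the orthogonal complement of $\cG_m$, taken with respect to the equivalent scalar product $\langle g,\xi h\rangle_m$. Thus
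\begin{equation}\label{euler}
\eta_v-v\in\cG_m,\qquad \nabla^*(\xi\eta_v)=0,
\end{equation}
and the infimum in \eqref{var} equals $\langle\eta_v,\xi\eta_v\rangle_m$. We have
\begin{equation}\label{basic}
(D(m)v,w)=2\langle\eta_v,\xi w\rangle_m,\qquad \bbE_m\eta_v=v,\qquad \|\eta_v\|_m\leq c|v| .
\end{equation}
The first relation follows by polarization, since $\langle\eta_v,\xi\eta_w\rangle_m=\langle\eta_v,\xi w\rangle_m$. The second holds because gradients have mean zero. The third follows from $c^{-1}\|\eta_v\|_m^2\leq\langle\eta_v,\xi\eta_v\rangle_m\leq\langle v,\xi v\rangle_m\leq c|v|^2$. In particular, $|D^{ij}(m)|\leq2c^2$.

\subsection{A local identity}
For a real polynomial $p$ with $p(0)=1$, define an operator on fields by
\begin{equation}\label{defM}
M_p=(1-\xi/c)\big(1-p(B)\big)+p(A).
\end{equation}

\begin{Le}\label{identity}
For every stationary medium $m$, every $v\in\bbR^d$ and every $g\in\cH_m$,
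\[
\langle\eta_v,M_pg\rangle_m=\langle\eta_v,g\rangle_m .
\]
\end{Le}

\begin{proof}
Both $A$ and $B$ vanish on constants, and $A\nabla f=\nabla Af=B\nabla f$. So $p(A)$ and $p(B)$ agree on constants and on gradients, and by continuity $p(A)\eta_v=p(B)\eta_v$. By \eqref{euler}, $B(\xi\eta_v)=0$, whence $(1-p(B))(\xi\eta_v)=0$. Therefore
\[
M_p^*\eta_v=\big(1-p(B)\big)(\eta_v-\xi\eta_v/c)+p(A)\eta_v=\eta_v .\qedhere
\]
\end{proof}

\section{Local fields}\label{local}

We say that a field has \emph{range} $\ell$ if it is bounded and depends only on the rates $\xi_i(x)$ with $x\in\Lambda_\ell$. The operators $A$ and $B$ involve only shifts $\tau_y$ with $|y|_\infty\leq1$. Hence $M_p$ increases the range by at most the degree of $p$.

\subsection{The contraction estimate}
For an integer $L\geq1$, the function $\sin^2Lt=(1-\cos2Lt)/2$ is a polynomial of degree $L$ in $\sin^2t$ with no constant term. The normalized Fej\'er kernel therefore defines a polynomial $p_L$ of degree $L-1$:
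\[
p_L(4d\sin^2t)=\left(\frac{\sin Lt}{L\sin t}\right)^2 .
\]
It satisfies $p_L(0)=1$ and
\begin{equation}\label{fejer}
0\leq p_L(\lambda)\leq1,\qquad \lambda\,p_L(\lambda)\leq 4d/L^2\qquad\text{for }\lambda\in[0,4d].
\end{equation}
We write $M_L$ for $M_{p_L}$. Since $0\leq1-\xi_i(0)/c\leq1-c^{-2}$, the spectral theorem gives, in every stationary medium,
\begin{equation}\label{normM}
\|M_Lg\|_m\leq(1-c^{-2})\|g\|_m+\|p_L(A)g\|_m\leq2\|g\|_m .
\end{equation}
From now on we fix
\[
n=\lceil36\,d\,c^4\rceil,\qquad K=n^2+1,\qquad \rho=1-\frac1{2c^2}\in[1/2,1).
\]

\begin{Le}\label{contraction}
Let $g$ have range $\ell$ and $\bbE_\mu g=0$, and put $L=n^2\ell$. Then $M_Lg$ has range $K\ell$, and $\|M_Lg\|_\mu\leq\rho\|g\|_\mu$.
\end{Le}

\begin{proof}
The claim about the range holds because $\ell+L=K\ell$. Let $u=p_L(A)g$. By \eqref{normM} it suffices to show that $\|u\|_\mu\leq\|g\|_\mu/(2c^2)$. Consider the averaging operator
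\[
Sh=\frac1n\sum_{r=0}^{n-1}h\circ\tau_{2r\ell e_1}.
\]
The $n$ terms of $Sg$ are centred and depend on disjoint sets of bonds, so they are orthogonal. As $S$ commutes with $A$,
\[
\|Su\|_\mu=\|p_L(A)Sg\|_\mu\leq\|Sg\|_\mu=n^{-1/2}\|g\|_\mu .
\]
On the other hand, \eqref{fejer} gives $\|\nabla_1u\|_\mu^2\leq\langle u,Au\rangle_\mu\leq4dL^{-2}\|g\|_\mu^2$. Splitting each shift into unit steps, we get
\[
\|u-Su\|_\mu\leq\frac1n\sum_{r=0}^{n-1}2r\ell\,\|\nabla_1u\|_\mu
\leq n\ell\,\frac{2\sqrt d}{L}\,\|g\|_\mu=\frac{2\sqrt d}{n}\,\|g\|_\mu .
\]
Adding the two bounds yields $\|u\|_\mu\leq3\sqrt{d/n}\,\|g\|_\mu\leq\|g\|_\mu/(2c^2)$.
\end{proof}

\subsection{The iteration}
Fix $i,j\in\{1,\dots,d\}$ and define fields $g_k$ on all of $\Om$ by
\begin{equation}\label{defg}
g_0=\xi e_j,\qquad g_{k+1}=M_{n^2K^k}\big(g_k-\bbE_\mu g_k\big).
\end{equation}
Since $K\geq32$, we have the crude inequality
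\begin{equation}\label{crude}
2^d\,16^k\leq K^{dk},\qquad k\geq1 .
\end{equation}

\begin{Pro}\label{iter}
For every $k\geq1$ the field $g_k$ has range $K^k$, and
\begin{equation}\label{bounds}
\|g_k\|_\mu\leq c\rho^k,\qquad \sup_\Om|g_k|\leq cK^{dk}.
\end{equation}
Moreover, for every stationary medium $m$,
\begin{equation}\label{compare}
\big|D^{ij}(m)-D^{ij}(\mu)\big|\leq2c\,\big(\|g_k\|_m+\|g_k\|_\mu\big).
\end{equation}
\end{Pro}

\begin{proof}
The field $g_0$ has range $1$ and $|g_0|\leq c$, and centring does not increase $\|\cdot\|_\mu$. So the range of $g_k$ and the first bound in \eqref{bounds} follow from Lemma~\ref{contraction} by induction.

By \eqref{normM}, $\|g_{k+1}\|_m\leq2(\|g_k\|_m+c)$, and hence $\|g_k\|_m\leq c\,4^k$ in every stationary medium. Given $\xi\in\Om$, we apply this to $m=\mu_\ell^\xi$ with $\ell=K^k$. This measure gives mass at least $(2\ell)^{-d}$ to $\pi_\ell\xi$, and $g_k(\pi_\ell\xi)=g_k(\xi)$. Thus $|g_k(\xi)|^2\leq(2\ell)^dc^216^k\leq c^2\ell^{2d}$ by \eqref{crude}, which is the second bound.

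Finally, let $\eta=\eta^m_{e_i}$. Lemma~\ref{identity} and $\bbE_m\eta=e_i$ give
\[
\langle\eta,g_{r+1}\rangle_m=\langle\eta,g_r\rangle_m-(e_i,\bbE_\mu g_r),\qquad r\geq0 .
\]
Summing over $r<k$ and using \eqref{basic},
\[
\frac12D^{ij}(m)=\langle\eta,g_0\rangle_m=\sum_{r=0}^{k-1}(e_i,\bbE_\mu g_r)+\langle\eta,g_k\rangle_m .
\]
The sum does not depend on $m$, and the last term is at most $c\|g_k\|_m$ in absolute value. Subtracting the same identity for $m=\mu$ proves \eqref{compare}.
\end{proof}

\noindent
{\em Remark 1.} If $p$ is replaced in \eqref{defM} by the indicator of $\{0\}$, then $1-p(B)$ is the orthogonal projection onto $\cG_m$, and for $m=\mu$ the recursion \eqref{defg} generates the usual Neumann series. With a polynomial, the localization error $p(A)g$ is passed on to the next step instead of being discarded. This is why a fixed relative precision is enough at each step, and why the range grows only geometrically.

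\section{Concentration of $D_N$ around $D$}\label{concentration}

By \eqref{emp} and \eqref{compare}, it only remains to bound from above a spatial average of the local function $|g_k|^2$. We use the bounded differences inequality \cite{McD}: if $Y$ is a function of $R$ independent random vectors, and changing one of them changes $Y$ by at most $\delta$, then
\begin{equation}\label{mcd}
\bbP\big(Y\geq\bbE Y+t\big)\leq\exp\left(-\frac{2t^2}{R\delta^2}\right),\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $k\geq1$ satisfy $\ell=K^k\leq N$, and put
\[
Y(\xi)=\|g_k\|^2_{\mu_N^\xi}=\frac1{(2N)^d}\sum_{x\in\Lambda_N}|g_k(\tau_x\pi_N\xi)|^2 .
\]
This is a function of the $(2N)^d$ independent vectors $(\xi_1(y),\dots,\xi_d(y))$, $y\in\Lambda_N$. The points of $x+\Lambda_\ell$ are distinct modulo $2N\bbZ^d$, so each term of the sum has the law of $|g_k|^2$ under $\mu$. Hence $\bbE_\mu Y\leq c^2\rho^{2k}$ by \eqref{bounds}. Each vector enters at most $(2\ell)^d$ terms, and each term lies in $[0,c^2\ell^{2d}]$. So \eqref{mcd} applies with $\delta=c^2\ell^{3d}N^{-d}$. Taking $t=3c^2\rho^{2k}$, we obtain
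\[
\mu\big(Y\geq4c^2\rho^{2k}\big)\leq\exp\left(-\frac{18\,\rho^{4k}N^d}{2^d\,\ell^{6d}}\right)\leq\exp\left(-\frac{N^d}{\ell^{7d}}\right),
\]
where the last step uses $\rho^4\geq1/16$ and \eqref{crude}. Now \eqref{compare} with $m=\mu_N^\xi$ gives
\begin{equation}\label{tail}
\mu\left(\big|D_N^{ij}-D^{ij}\big|>6c^2\rho^k\right)\leq\exp\big(-N^dK^{-7dk}\big).
\end{equation}

Define $\alpha\in(0,1)$ by $\rho=K^{-14d\alpha}$, and let $k$ be the largest integer with $K^{7dk}\leq N^{d-s}$. For large $N$ we have $k\geq1$ and $K^k\leq N$, and the right hand side of \eqref{tail} is at most ${\rm e}^{-N^s}$. By the maximality of $k$, $\rho^{k+1}<N^{-2\alpha(d-s)}$. Therefore
\[
6c^2\rho^k\leq12c^2N^{-2\alpha(d-s)}\leq N^{-\alpha(d-s)}
\]
once $N\geq N_0(c,d,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{rate} with $s=d/2$. Since $|D_N^{ij}-D^{ij}|\leq4c^2$, for large $N$ we have
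\[
\big|\bbE_\mu D_N^{ij}-D^{ij}\big|\leq N^{-\alpha d/2}+4c^2{\rm e}^{-N^{d/2}}\leq2N^{-\alpha d/2},
\]
which proves \eqref{mean}. It follows that $|D_N^{ij}-\bbE_\mu D_N^{ij}|\leq3N^{-\alpha d/2}$ outside an event of probability at most ${\rm e}^{-N^{d/2}}$. This gives \eqref{conc} with $\nu=\alpha d/4$.
\end{proof}

\noindent
{\em Remark 2.} The same iteration gives Owhadi's almost sure convergence \cite{Ow} when $\mu$ is any stationary medium. By \eqref{fejer}, $p_L$ converges boundedly on $[0,4d]$ to the indicator of $\{0\}$, and by ergodicity the kernel of $A$ consists of the constants. Hence $p_L(A)g\to0$ in $\cH_\mu$ for every centred $g$. Taking $L$ large enough at each step of \eqref{defg}, we get fields $g_k$ of finite range which satisfy $\|g_k\|_\mu\leq c\rho^k$ and \eqref{compare}. For fixed $k$, only $O(N^{d-1})$ terms of $Y$ are affected by the periodization, so $Y\to\|g_k\|_\mu^2$ almost surely by the ergodic theorem. Thus, almost surely, $\limsup_N|D_N^{ij}-D^{ij}|\leq4c^2\rho^k$ for every $k$.

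\end{document}
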